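# A Short Proof That Complete 0.6477-EFX Allocations Exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vishwa Prakash HV proved that agents with non-negative additive valuations always admit a complete $\alpha$-EFX allocation, where $\alpha\approx0.6478$ is the real root of $2x^3-2x^2+2x-1$. We give a short, self-contained proof with the same factor and the same strongly polynomial running time. One pass through the agents replaces three, and completion becomes an induction on the number of unassigned goods.

## 1 Introduction

An allocation of indivisible goods is *envy-free up to any good* (EFX) if each agent likes their own bundle at least as much as any other bundle with an arbitrary good taken out. For additive valuations it is open whether all the goods can always be handed out in this way, so one asks for the comparisons to hold up to a factor $\alpha$. For an arbitrary number of agents, the best factor was $(\sqrt5-1)/2$ until HV [2026] proved the following.

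**Theorem 1.1 (HV).** *Let $\alpha=0.647798\ldots$ be the real root of $2x^3-2x^2+2x-1$. For every finite nonempty set of agents with non-negative additive valuations on a finite set of goods, there is a complete $\alpha$-EFX allocation.*

We give a short proof. As in the original, the removed good may be worthless to the comparing agent, and the proof yields an algorithm with $O(n^3m^2)$ operations for $n$ agents and $m$ goods (Theorem 9.1). The existence proof uses no outside result except Hall's theorem.

Like HV, we build a partial allocation from a maximum-product matching and then complete it. We simplify both stages.

Our first contribution concerns the partial allocation. HV uses three passes. The last runs in decreasing order of price and repairs earlier bundles by three-agent exchanges. We show that a single pass in *increasing* order of price creates no bundle that needs repair.

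Our second contribution concerns completion. In HV's procedure, assigned goods can become unassigned again. The invariants must therefore track which agents remain at risk and which goods can still be released, and termination needs a lexicographic potential. We instead place goods with the poorest agents only *tentatively*, within a single step. Our invariant is then a property of the current allocation alone, no good is ever released, and every step assigns a new good.

## 2 Related work

Plaut and Roughgarden [2020] obtained the factor $1/2$. Amanatidis et al. [2020] and Farhadi et al. [2021] reached $(\sqrt5-1)/2$ using the envy-cycle elimination of Lipton et al. [2004]. Our prices are the envy-ranks of Farhadi et al. The factor $2/3$ was obtained for seven agents by Amanatidis et al. [2024], from whom we borrow the term *critical good*, and for eight by Filos-Ratsikas et al. [2026]. Passing a minimal envied set along a path is a technique of Chaudhury et al. [2021].

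The closest work is HV [2026]. From it we take the constants, the inequality defining critical goods, the exchange that forms a three-good bundle, the notion of a watcher, and the use of lowered thresholds within a source component. We use none of its lemmas without proof.

As of December 2026, the same arXiv entry carries the title *$1/\sqrt2$-EFX Allocations Exist*, which announces a larger factor. We have not seen the text of that revision and cannot say how its proof compares or overlaps with ours. We do not claim the best factor, and our comparisons refer to the November version.

## 3 Preliminaries

Let $N$ be the set of $n$ agents and $M$ the set of $m$ goods. Agent $i$ has an additive valuation $v_i\ge0$. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$.

A *partial allocation* $B$ gives the agents disjoint bundles $B_i$, and $u_i=v_i(B_i)$ is the utility of $i$. The unassigned goods form the *pool*, and $B$ is *complete* if the pool is empty. A *trim* of a set $Y$ is a set $Y-h$ with $h\in Y$. Put $r=1/\alpha$. Then $B$ is *$\alpha$-EFX* if each agent $i$ values every trim of every bundle at most $ru_i$.

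The number $r$ is the root of the increasing function $x^3-2x^2+2x-2$, so $1.54<r<1.55$. Put
$$q=\frac1{r-1}\approx1.839,\qquad b=\frac qr\approx1.191 .$$
The cubic equation can be written as $2-r=r(r-1)^2$. After multiplication by $r+1$, it becomes $r^3(r-1)=2$. These two forms give
$$q=1+\frac1b,\qquad 2b=r^2. \tag{1}$$
The bounds on $r$ give
$$1<b<b^2<r<q<2,\qquad \frac2r<r^2-1<r. \tag{2}$$

## 4 Reduction, matching and preliminary estimates

### 4.1 Reduction to a positive matching

**Lemma 4.1.** *It suffices to prove Theorem 1.1 when the agents can be matched to distinct goods that they value positively.*

*Proof.* Use induction on $n$. If there is no such matching, Hall's theorem gives a set $D$ of agents whose positively valued goods form a set $T$ with $|T|<|D|$. Give the goods of $T$ to distinct members of $D$.

If $D\ne N$, allocate $M\setminus T$ among $N\setminus D$ by induction. The bundles of $D$ have at most one good each, and the members of $D$ value all other bundles at zero, so the result is $\alpha$-EFX. If $D=N$, the remaining goods are worthless to everyone, and we give them to an agent whose bundle is empty. ∎

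### 4.2 Matching and prices

Choose distinct goods $(a_i)_{i\in N}$ maximising $\prod_i v_i(a_i)$, which is now positive. Call these goods *matched*. Scaling a valuation by a positive constant does not affect $\alpha$-EFX.

**Lemma 4.2 (Prices).** *The valuations can be scaled so that the prices $p_i=v_i(a_i)$ satisfy*
$$p_i\ge1,\qquad v_i(a_j)\le p_j,\qquad v_i(g)\le1$$
*for all agents $i,j$ and all unmatched goods $g$.*

*Proof.* Give the arc $i\to j$ weight $v_i(a_j)/v_i(a_i)$, and give a walk the product of its arc weights. A simple cycle has weight at most $1$, since otherwise rotating goods along it would improve the matching. Hence the largest weight $p_j$ of a walk ending at $j$ is attained by a simple path.

The trivial path gives $p_j\ge1$, and extending a walk by one arc gives $p_iv_i(a_j)/v_i(a_i)\le p_j$. Now take a simple path attaining $p_i$. Give each agent on it their successor's good, and give $i$ an unmatched good $g$. This multiplies the product by $p_iv_i(g)/v_i(a_i)$, which is therefore at most $1$. Scale each $v_i$ by $p_i/v_i(a_i)$. ∎

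We use these scaled valuations from now on.

### 4.3 Admissible allocations

An agent is *poor* if $u_i<b$. A partial allocation is *sound* if it is $\alpha$-EFX, it assigns all matched goods, and every poor agent $i$ holds exactly $\{a_i\}$. In a sound allocation all utilities are at least $1$, and each pool good is worth at most $1$ to everyone.

A pool good $x$ is *critical* for $i$ if
$$\max\{b,u_i\}+v_i(x)>ru_i .$$
Raising $u_i$ never makes a good critical. If $i$ is not poor, then
$$x\text{ is critical for }i\iff q\,v_i(x)>u_i. \tag{3}$$

An agent with no critical good is *content*. An agent $i$ with a critical good is a *watcher* if:

* **(W1)** $B_i=\{a_i\}$ and $u_i>r$;
* **(W2)** any two pool goods together are worth at most $u_i/b$ to $i$;
* **(W3)** every trim of every bundle is worth at most $(r^2-1)u_i$ to $i$.

A sound allocation is *admissible* if every agent is content or a watcher.

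Let $g_i$ be a critical good of a watcher $i$. By (3) and (W2), every other pool good $x$ satisfies
$$v_i(x)<u_i/b-(r-1)u_i=(r-1)^2u_i. \tag{4}$$
So $g_i$ is the only critical good of $i$.

We give each content agent and each watcher a *target* and a *limit*.

| | target $\tau_i$ | limit $L_i$ |
|---|---|---|
| content agent | $\max\{b,u_i\}$ | $ru_i$ |
| watcher | $q\,v_i(g_i)$ | $(r^2-1)u_i$ |

In both cases $\tau_i\ge\max\{b,u_i\}$ and $b<L_i\le ru_i$. A set $Y$ is *safe for $i$* if all its trims are worth at most $L_i$ to $i$. If $i$ is a watcher and $g_i\in Y$, we relax this bound to $ru_i$.

**Lemma 4.3 (Safe bundles).** *Let $B$ be sound, and let $i$ be content or a watcher.*

*(a) Every pool good $x$ that is not critical for $i$ satisfies $\tau_i+v_i(x)\le L_i$.*

*(b) The good of a poor agent together with at most two pool goods is safe for $i$.*

*(c) Let $B'$ be a partial allocation whose pool is contained in that of $B$, and each of whose bundles is a bundle of $B$ or is safe for $i$. Suppose that $i$ keeps their bundle or receives utility at least $\tau_i$. Then in $B'$ agent $i$ satisfies all $\alpha$-EFX comparisons and is content or a watcher.*

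*Proof.* (a) For a content agent this is the definition. For a watcher, (W2), (1) and $v_i(g_i)\le1<u_i/r$ give
$$\tau_i+v_i(x)\le(q-1)v_i(g_i)+\frac{u_i}b=\frac{v_i(g_i)+u_i}{b}\le\frac{(1+r)u_i}{rb}=(r^2-1)u_i .$$

(b) Each good in the set is worth at most $b$ to $i$, which settles sets of at most two goods. With three goods, each trim is worth at most $b+v_i(x)$ for a pool good $x$ in the set. If $x$ is not critical for $i$, apply (a). Otherwise $i$ is a watcher, $x=g_i$, and $b+1<2b=r^2<ru_i$.

(c) The utility of $i$ does not fall, so the comparisons hold and a content agent stays content. A watcher who reaches $\tau_i$ becomes content by (3). A watcher who keeps their bundle becomes content if $g_i$ leaves the pool. If $g_i$ stays in the pool, no new bundle contains it, so (W1)–(W3) persist. ∎

### 4.4 Forming a pair

Suppose that $B_i=\{a_i\}$. We say that agent $k$ *blocks* $i$ if $v_k(a_i)>ru_k$.

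**Lemma 4.4 (Pairing).** *In a sound allocation, let $i$ hold $\{a_i\}$ and have a critical good. Let $g$ be a favourite pool good of $i$.*

*(a) Every agent $k$ who blocks $i$ is poor and satisfies $1\le p_k<p_i/r$.*

*(b) If nobody blocks $i$, then adding $g$ to $B_i$ keeps the allocation sound and makes $i$ content. Every agent who was content or a watcher remains one of the two. Both trims of the new pair are worth less than $2$ to everyone.*

*Proof.* We have $p_i<q$, since otherwise (3) leaves $i$ no critical good.

(a) From $ru_k<v_k(a_i)\le p_i<rb$ we see that $k$ is poor. Hence $p_k=u_k<p_i/r$.

(b) Each agent $j$ values both trims at most $ru_j$ and less than $q<2$. A watcher has $L_j>r(r^2-1)>2$. So the pair is safe for all content agents and watchers, and Lemma 4.3(c) applies to those other than $i$.

Agent $i$ is not poor afterwards. Indeed, if $p_i<b$, then since $g$ is critical,
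$$p_i+v_i(g)>(1+r)p_i-b\ge1+r-b>r^2-b=b .$$
Finally, $p_i+v_i(g)\ge2v_i(g)$, so $i$ is content by (3). ∎

## 5 Proof overview

If all agents are content, envy-cycle elimination can assign the remaining goods. An agent with a critical good can simply take it unless a poor agent blocks them. In Section 6, each blocked agent either gives their matched good to the blocker and receives three goods, or turns out to be a watcher.

Section 7 assigns one more good $g$. By (W3), a watcher of $g$ can afford a small loss of utility, provided that $g$ leaves the pool in the same step. Every watcher who cannot form a pair is blocked by a poor agent. That agent's matched good is cheap for everyone, so a bundle containing $g$ can be built on it.

## 6 The initial allocation pass

**Lemma 6.1.** *An admissible allocation exists.*

*Proof.* Start with $B_i=\{a_i\}$ for all $i$, which is sound. Visit the agents in nondecreasing order of price. We maintain that the allocation is sound, that each visited agent is content or a watcher, and that each unvisited agent holds their matched good alone.

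On visiting $i$, do nothing if $i$ is content. If $i$ is neither content nor blocked, apply Lemma 4.4(b). Otherwise let $k$ block $i$. By Lemma 4.4(a), $p_i>r$, and $k$ is poor and already visited. If the two favourite pool goods $g,h$ of $i$ exist and satisfy $v_i(g)+v_i(h)>p_i/b$, make the exchange
$$B_k\leftarrow\{a_i\},\qquad B_i\leftarrow\{a_k,g,h\}.$$
If not, do nothing.

It remains to check the invariant when $i$ is blocked. The order of the visits gives the following bound, both before and after any exchange:
$$\text{every trim of every bundle is worth less than }2p_i/r\text{ to everyone.} \tag{5}$$
Indeed, the trims of pairs are worth less than $2<2p_i/r$. Each triple was formed at a visit to an agent of price at most $p_i$, so its matched good has price below $p_i/r$. Its trims are therefore worth less than $p_i/r+1<2p_i/r$.

*No exchange.* Conditions (W1) and (W2) hold for $i$, and (W3) follows from (5) and (2). So $i$ is a watcher.

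*Exchange.* Agent $k$ was content, being poor and visited, and receives more than $ru_k\ge\tau_k$. Lemma 4.3(b) and (c) therefore cover all previously visited agents. An unvisited agent has utility at least $p_i$, so (5) gives their comparisons.

The new utility $u_i'$ of $i$ exceeds $p_i/b>r/b>b$. Also $ru_i'>rp_i/b=2p_i/r$ by (1), so (5) gives the comparisons of $i$. Every remaining pool good is worth at most $u_i'/2$ to $i$, so $i$ is content by (3). Neither $i$ nor $k$ is now poor, and the allocation is sound. ∎

## 7 Completing the allocation

**Lemma 7.1 (Completion step).** *Given an admissible allocation with nonempty pool $P$, one can construct either a complete $\alpha$-EFX allocation or an admissible allocation whose pool is a proper subset of $P$.*

*Proof.* **Preparation.** While there is an envy cycle among the agents who are content and not poor, give each agent on it the bundle they envy. This preserves admissibility by Lemma 4.3(c). It also reduces the number of pairs $(i,j)$ with $v_i(B_j)>u_i$, so the process stops.

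If some watcher is not blocked, Lemma 4.4(b) finishes the proof. We may thus assume that every watcher is blocked by a poor agent.

**Thresholds.** Fix $g\in P$, and call a watcher *active* if $g_i=g$. Put
$$t_i=\begin{cases}L_i/r=(r-1/r)\,u_i&\text{if $i$ is active},\\ \tau_i&\text{otherwise.}\end{cases}$$
An active watcher has $b<r^2-1<t_i<u_i$, so $b\le t_i\le\tau_i$ for every agent. Say that $i$ *wants* a set $Y$ if $v_i(Y)>t_i$. We need two facts.

**(A)** *If $i$ does not want $Y$, then $Y+g$ is safe for $i$.*

If $i$ is not active, this is Lemma 4.3(a). If $i$ is active, then $v_i(Y+g)\le(r-1/r)u_i+1\le ru_i$.

**(B)** *Let $k$ be poor, let $S\subseteq P-g$, and let $Y$ be $\{a_k\}\cup S$ or $\{a_k,g\}\cup S$. Suppose that $i$ wants none of the sets $Y-x$ with $x\in S$. Then $Y$ is safe for $i$. If $i$ is active, all trims of $Y$ are worth at most $L_i$ to $i$.*

If some $x\in S$ is not critical for $i$, then $v_i(Y)\le t_i+v_i(x)\le L_i$ by Lemma 4.3(a). Otherwise $|S|\le1$, and Lemma 4.3(b) applies. For an active $i$, this second case forces $S=\varnothing$, and the trims are worth at most $b<L_i$.

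**Tentative bundles.** We extend the singletons of the poor agents one after another, without yet changing the allocation. At the turn of a poor agent $k$, let $R$ be the set of goods in $P-g$ not used so far.

* If somebody wants $\{a_k\}\cup R$, choose an inclusion-minimal $S_k\subseteq R$ such that somebody wants $Y_k=\{a_k\}\cup S_k$. By (B), $Y_k$ is safe for everyone.
* If nobody wants it, give $\{a_k,g\}\cup R$ to $k$, and give each earlier poor agent $j$ the set $Y_j$. No utility falls, and the bundle of $k$ is safe for everyone by (A). The allocation is complete and $\alpha$-EFX, and we are done.

We may now assume that every poor agent has a tentative bundle that somebody wants. Put $Y_j=B_j$ for all other agents. Draw an arc $i\to j$ when $i$ wants $Y_j$, allowing loops. Let $C$ be a strongly connected component that no arc enters from outside.

**Case 1: $C$ contains no poor agent.** Each watcher $i$ has an incoming arc from a poor blocker $k$, because $v_k(a_i)>r>b=t_k$. So $C$ contains no watcher either, and its arcs are ordinary envy arcs between content agents who are not poor.

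By the preparation, $C$ is a single agent $j$, and nobody wants $B_j$. Discard the tentative bundles and add $g$ to $B_j$. The result is admissible by (A) and Lemma 4.3(c).

**Case 2: $C$ contains a poor agent $k$.** Somebody wants $Y_k$, and every such agent lies in $C$. So we can choose an inclusion-minimal $S\subseteq S_k$ such that some member $\ell$ of $C$ wants
$$Z=\{a_k,g\}\cup S .$$
The set $Z$ is safe for the members of $C$ by (B). It is safe for all other agents by (A), since they do not want $Z-g\subseteq Y_k$.

Take a simple path from $k$ to $\ell$ in $C$, possibly of length zero. Give $Z$ to $\ell$, and give every other agent on the path the set $Y_j$ of their successor $j$. Each agent $j$ off the path keeps $B_j$, and the unused tentative goods stay in the pool. The bundles are disjoint, every assigned good stays assigned, and $g$ leaves the pool.

Each agent $i$ on the path receives more than $t_i\ge b$. Hence the agents who are still poor hold their matched goods alone. All new bundles are safe for everyone, so Lemma 4.3(c) covers every agent except the active watchers on the path.

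Let $i$ be such a watcher, with old utility $u_i$ and new utility $u_i'>L_i/r$. Agent $i$ values the trims of old bundles at most $L_i$ by (W3), and the trims of new bundles at most $L_i$ by (B). So the comparisons of $i$ hold. Moreover, $u_i'>(r-1)u_i$. By (4), every remaining pool good is worth less than $(r-1)u_i'$ to $i$, so $i$ is content by (3). The new allocation is admissible. ∎

## 8 Proof of the main theorem

*Proof of Theorem 1.1.* Reduce the instance by Lemma 4.1 and scale it by Lemma 4.2. Lemma 6.1 gives an admissible allocation. At most $m$ applications of Lemma 7.1 turn it into a complete $\alpha$-EFX allocation. ∎

## 9 Runtime analysis

**Theorem 9.1.** *The construction takes $O(n^3m^2)$ arithmetic operations and comparisons. For rational valuations it runs in strongly polynomial time.*

*Proof.* Assume $m\ge n$, since otherwise singletons suffice. Lemma 4.1 needs at most $n$ maximum-matching computations, each costing $O(n^2m)$. The maximum-product matching is found by successive shortest augmenting paths [Edmonds and Karp 1972], with products in place of sums. With Bellman–Ford searches, the matching and the prices cost $O(n^2m^2)$. The initial pass costs $O(nm)$.

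One application of Lemma 7.1 makes at most $n^2$ rotations, each costing $O(n^2)$ once the values $v_i(B_j)$ are tabulated. It also finds at most $n+1$ minimal sets. Each is found in $O(nm)$ operations by trying to delete every candidate good once. Completion therefore costs $O(m(n^4+n^2m))$, which is $O(n^3m^2)$.

For rational input, first clear denominators. The path labels and scaling factors are products of $O(m)$ input values and their reciprocals. Every later value is a sum of input values times a scaling factor. All these numbers have polynomial length.

Each comparison involving $r$ asks for the sign of an element of $\mathbb Q(r)$, obtained from such numbers by a bounded number of operations. As HV observes, the other two conjugates of $r$ are non-real, so this sign equals the sign of the element's norm. The norm is a rational $3\times3$ determinant. ∎
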